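\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Divergence of Vasyunin's corrections]{Divergence of Vasyunin's corrections in the Nyman--Beurling criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of B\'aez-Duarte by proving that Vasyunin's second and third corrections diverge. Their $L^2$ norms grow at least like a power of $N$, and on the Riemann hypothesis their $L^1$ norms are unbounded. We also prove that the natural M\"obius approximation has no subsequence converging in $L^2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\chi$ be the indicator function of $[1,\infty)$ and let $\|f\|_p^p=\int_0^\infty|f(x)|^px^{-2}\,dx$. For a Dirichlet polynomial $A(s)=\sum_{n\le N}a_nn^{-s}$ put
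\[
E_A(x)=\chi(x)+\sum_{n\le N}a_n\Big\{\frac xn\Big\}.
\]
By the Nyman--Beurling criterion, in the form due to B\'aez-Duarte~\cite{BD03}, the Riemann hypothesis is equivalent to $\inf_A\|E_A\|_2=0$. The link with the zeta-function is the formula
\begin{equation}\label{mel}
\int_0^\infty E_A(x)x^{-s-1}\,dx=\frac{1-\zeta(s)A(s)}s\qquad(0<\Re s<1).
\end{equation}

The criterion does not say which explicit polynomials make $E_A$ small. The first candidate is the natural approximation $M_N(s)=\sum_{n\le N}\mu(n)n^{-s}$, for which $E_{M_N}\to0$ pointwise. B\'aez-Duarte~\cite{BD99,BD00} proved that $\|E_{M_N}\|_2\not\to0$. Whether a subsequence converges has remained open (see~\cite{MNQ}).

Vasyunin~\cite{Vas} proposed three corrections of the natural approximation, built from the step functions
\begin{align*}
f^{(1)}_n(x)&=\Big[\frac xn\Big]-2\Big[\frac x{2n}\Big],\\
f^{(2)}_n(x)&=\Big[\frac xn\Big]-\Big[\frac x{n+1}\Big]-\Big[\frac x{n(n+1)}\Big],\\
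f^{(3)}_n(x)&=\Big[\frac xn\Big]-\Big[\frac x{n+1}\Big]-\Big[\frac x{2n}\Big]+\Big[\frac x{2n+2}\Big]-\Big[\frac x{2n(n+1)}\Big].
\end{align*}
If $f_n$ is one of these families, the corresponding correction is defined by
\[
\varphi_N=\sum_{n\le N}c_nf_n,\qquad c_n=1-\varphi_{n-1}(n).
\]
Since $f_n$ is $0$ on $[0,n)$ and $1$ on $[n,n+1)$, we have $\varphi_N=\chi$ on $[0,N+1)$. Moreover $\chi-\varphi_N=E_A$ for a Dirichlet polynomial $A$ with $A(1)=0$. B\'aez-Duarte~\cite{BD05} found a closed formula for the coefficients of the first correction and deduced that it diverges in $L^1$, and hence in $L^2$. He asked whether the other two diverge as well. We show that they do.

\begin{theorem}\label{tv}
Let $\varphi_N$ be Vasyunin's second or third correction. There is a $\delta>0$ such that
\[
\|\chi-\varphi_N\|_2\ge N^{\delta}
\]
for all large $N$. If the Riemann hypothesis holds, then for $1<p<\infty$ and $N\ge N_0(p)$ we have
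\[
\|\chi-\varphi_N\|_p\ge N^{1-1/p},
\]
and moreover $\sup_N\|\varphi_N\|_1=\infty$.
\end{theorem}

In $L^1$ we prove divergence of the full sequence, but we do not exclude convergent subsequences. A proof of the Riemann hypothesis has recently been announced (see~\cite{AC}), and with it all of Theorem~\ref{tv} is unconditional. We make no use of that work.

The natural approximation and the first correction fail for a simpler reason. Improving on B\'aez-Duarte, Balazard, Landreau and Saias~\cite{BBLS}, Burnol~\cite{Bur} proved that every $A$ of length $N$ satisfies
\[
\|E_A\|_2^2\ge\frac{C+o(1)}{\log N},\qquad C=\sum_{\Re\rho=1/2}\frac{m(\rho)^2}{|\rho|^2},
\]
where $\rho$ runs over distinct zeros of $\zeta$ and $m(\rho)$ is the multiplicity. We show that only the range in which $a_n$ departs from $\mu(n)$ counts towards the denominator.

\begin{theorem}\label{tn}
Let $1\le y\le N$, and let $A$ have length $N$ with $a_n=\mu(n)$ for $n\le y$. Then
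\[
\|E_A\|_2^2\gg\frac1{\log(2N/y)},
\]
with an absolute implied constant. As $N/y\to\infty$ we have, uniformly in $y$ and $A$,
\[
\|E_A\|_2^2\ge\frac{C+o(1)}{\log(N/y)}.
\]
\end{theorem}

Taking $y=N$ gives $\inf_N\|E_{M_N}\|_2>0$, so no subsequence of the natural approximation converges in $L^2$. The same holds for the first correction, which has length $2N$ and coefficients $\mu(n)$ for $n\le N$.

Bettin, Conrey and Farmer~\cite{BCF} showed that Burnol's bound is attained if the Riemann hypothesis holds, the zeros are simple, and
\begin{equation}\label{cond}
\sum_{|\Im\rho|\le T}|\zeta'(\rho)|^{-2}\ll T^{\alpha}\qquad\text{for some }\alpha<\tfrac32.
\end{equation}
Their expansion of a logarithmically weighted M\"obius sum over the zeros shows that Theorem~\ref{tn} is then sharp too, for the weights of Barban and Vehov~\cite{BV}.

\begin{theorem}\label{ts}
Assume the Riemann hypothesis, that the zeros are simple, and~\eqref{cond}. For integers $2\le y<N$ let
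\[
A(s)=\sum_{n\le N}\frac{\mu(n)}{n^s}\min\Big(1,\frac{\log(N/n)}{\log(N/y)}\Big).
\]
Then $\|E_A\|_2^2\sim C/\log(N/y)$ as $N/y\to\infty$, uniformly in $y$.
\end{theorem}

The second and third corrections have length of order $N^2$, so for them Theorem~\ref{tn} gives only $\|E_A\|_2^2\gg1/\log N$. To prove Theorem~\ref{tv} we use a recurrence which ties the $c_n$ with $n$ near $x$ to those with $n$ near $\sqrt x$. If $\varphi_N$ were small, this recurrence would force more than square-root cancellation in the sums of $\mu(n)n^{-it}$ of all lengths between $t^{2.1}$ and $t^{3.2}$, for most $t$ of a suitable size. That cannot happen when $\frac12+it$ is a zero of $\zeta$.

\section{The natural approximation}
We need functions orthogonal to all the $\{x/n\}$ with $n\le N$. The following is a variant of the constructions in~\cite{BBLS,Bur}.

\begin{lemma}\label{ldual}
Let $\Re\rho=\frac12$ and let $j\ge0$ be an integer. If $A$ has length $N$, then
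\[
\int_N^\infty E_A(x)x^{-\rho-1}\log^j\frac xN\,dx\ll_{\rho,j}\|E_A\|_2+N^{-3/2}.
\]
\end{lemma}
\begin{proof}
Let $H$ be a smooth odd function on $\mathbb R$ equal to $x^{-\rho-1}\log^jx$ for $x\ge1$. Let $\Phi$ be an even Schwartz function with $\int\Phi=1$ and $\Phi(0)\ne0$, whose Fourier transform $\int\Phi(x)e^{-2\pi i\xi x}dx$ is supported in $(-1,1)$. Put $\Psi=H*\Phi+b\Phi'$, where $b$ is chosen so that $\int_0^\infty\Psi=0$. Since $H'(x)\ll(1+|x|)^{-2}$, we have
\begin{equation}\label{psi}
H(x)\chi(x)-\Psi(x)\ll\min(1,x^{-2})\qquad(x>0).
\end{equation}
The function $\Psi$ is odd and integrable, and its Fourier transform vanishes outside $(-1,1)$. For $n\le N$, the function $\{Nx/n\}-\frac12$ has a boundedly convergent sine series with frequencies $kN/n\ge1$. Hence $\int_0^\infty\{x/n\}\Psi(x/N)\,dx=0$, and so
\[
\int_0^\infty E_A(x)\Psi(x/N)\,dx=-\int_0^1\Psi(x/N)\,dx\ll1.
\]
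The integral in the lemma is therefore
\[
N^{-\rho-1}\int_0^\infty E_A(x)\,(H\chi-\Psi)(x/N)\,dx+O(N^{-3/2}),
\]
and we conclude by~\eqref{psi} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tn}]
Write $E=E_A$ and $L=\log(N/y)$, and let $\rho$ be a zero on the critical line. Since $\sum_n\mu(n)[x/n]=\chi(x)$, we have $E(x)=A(1)x$ for $0<x\le y$. Thus $|A(1)|\sqrt y\le\|E\|_2$, and
\begin{equation}\label{low}
\int_0^yE(x)x^{-\rho-1}\log^j\frac xy\,dx\ll_j\|E\|_2.
\end{equation}
By~\eqref{mel},~\eqref{low} and Lemma~\ref{ldual},
\[
\frac1\rho=\int_y^NE(x)x^{-\rho-1}\,dx+O_\rho\big(\|E\|_2+N^{-3/2}\big).
\]
The integral has modulus at most $\|E\|_2\sqrt L$, which proves the first assertion for large $N$. For bounded $N$ it holds because, by~\eqref{mel}, $\chi$ is not in the finite-dimensional span of the $\{x/n\}$ with $n\le N$.

For the second assertion we may suppose that $\|E\|_2\to0$. Let $m=m(\rho)$ and
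\[
Q(v)=\sum_{j<m}(2j+1)P_j(1-2v),
\]
where the $P_j$ are the Legendre polynomials. Then $\int_0^1Q^2=m^2$, and for $\xi\ge0$ we have $Q(-\xi)\ge m^2$ and $Q^{(j)}(-\xi)\ll_mQ(-\xi)$. Take $\xi=(\log y)/L$. Since $\zeta A$ vanishes to order at least $m$ at $\rho$, differentiating~\eqref{mel} gives
\begin{align*}
\int_0^\infty E(x)x^{-\rho-1}Q\Big(\frac{\log(x/y)}L\Big)dx
&=\int_1^\infty x^{-\rho-1}Q\Big(\frac{\log(x/y)}L\Big)dx\\
&=\sum_{j<m}\frac{Q^{(j)}(-\xi)}{L^j\rho^{j+1}}=\frac{Q(-\xi)}\rho(1+o(1)).
\end{align*}
As a polynomial in $\log(x/y)$, or in $\log(x/N)$, the function $Q(\log(x/y)/L)$ has bounded coefficients. By~\eqref{low} and Lemma~\ref{ldual}, the ranges $x<y$ and $x>N$ thus contribute $o(1)$ to the left side. Let $e_\rho(x)=x^{1-\rho}Q(\log(x/y)/L)$ on $[y,N]$, and $e_\rho=0$ elsewhere. We have shown that
\[
\Big|\int_0^\infty E(x)e_\rho(x)\frac{dx}{x^2}\Big|\ge\frac{m^2}{|\rho|}+o(1).
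\]
Now $\|e_\rho\|_2^2=m^2L$. For fixed distinct zeros, the inner product of $e_\rho$ and $e_{\rho'}$ is $O(1)$, by an integration by parts. Projecting onto finitely many of the $\overline{e_\rho}$, we obtain
\[
L\|E\|_2^2\ge\sum_{\substack{\Re\rho=1/2\\|\rho|\le U}}\frac{m(\rho)^2}{|\rho|^2}+o(1)
\]
for each fixed $U$. We let $U\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ts}]
Let $s=\frac12+it$ with $\zeta(s)\ne0$. Under our hypotheses, Lemmas~2 and~3 of~\cite{BCF} give, for $N\ge2$,
\[
\sum_{n\le N}\frac{\mu(n)}{n^s}\log\frac Nn=\frac{\log N}{\zeta(s)}-\frac{\zeta'(s)}{\zeta(s)^2}+\sum_z\frac{N^{z-s}}{\zeta'(z)(z-s)^2}.
\]
Here $z$ runs over the trivial and non-trivial zeros, and the series converges absolutely. Subtracting the same formula with $y$ in place of $N$, and writing $L=\log(N/y)$, we get
\begin{equation}\label{bv}
L\,\frac{1-\zeta(s)A(s)}s=\sum_z\frac{\zeta(s)\,k_z(s)}{s(s-z)\zeta'(z)},\qquad k_z(s)=\int_y^Nx^{z-s-1}\,dx.
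\end{equation}
For $\rho=\frac12+i\gamma$ we have $|k_\rho(s)|\le2/|t-\gamma|$. The Riemann hypothesis gives $\zeta^{(j)}(s)\ll|s|^\eps$, so for $|t-\gamma|\le1$ Taylor's formula yields
\[
\frac{\zeta(s)}{s(s-\rho)}=\frac{\zeta'(\rho)}\rho+O\big(|s|^{-1+\eps}|t-\gamma|\big).
\]
Hence~\eqref{bv} equals
\begin{equation}\label{bv2}
\sum_{|\gamma-t|\le1}\frac{k_\rho(s)}\rho+O\Big(|s|^{-1+\eps}\Big(1+\sum_\rho\frac{|\zeta'(\rho)|^{-1}}{1+(t-\gamma)^2}\Big)\Big).
\end{equation}
There are $O(\log(|t|+2))$ zeros with $|\gamma-t|\le1$. By this, the Cauchy--Schwarz inequality and~\eqref{cond}, the error term has squared norm in $L^2(dt/2\pi)$ bounded by
\[
O\Big(1+\sum_\rho|\rho|^{-2+3\eps}|\zeta'(\rho)|^{-2}\Big)=O(1).
\]
By Plancherel's theorem, $k_\rho$ has squared norm $L$, and its inner product with $k_{\rho'}$ is $O(1)$ for fixed $\rho'\ne\rho$. The zeros with $|\gamma|>U$ therefore contribute to the first sum in~\eqref{bv2} a function of squared norm $O(L\sum_{|\gamma|>U}\gamma^{-2}\log|\gamma|)$. For the other zeros, dropping the condition $|\gamma-t|\le1$ changes the norm by $O_U(1)$. What remains has squared norm $L\sum_{|\gamma|\le U}|\rho|^{-2}+O_U(1)$. By~\eqref{mel}, the left side of~\eqref{bv} has norm $L\|E_A\|_2$. We let $L\to\infty$ and then $U\to\infty$.
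\end{proof}

\section{Vasyunin's corrections}
Put $q=1$ for the second correction and $q=2$ for the third. For a function $F$ on $(0,\infty)$ and a sequence $b$, write $b[F]=\sum_nb_nF(n)$ and
\begin{align*}
DF(u)&=F(u)-F(u+1)-(q-1)\big(F(2u)-F(2u+2)\big),\\
PF(u)&=F\big(qu(u+1)\big).
\end{align*}
Then $f_n(x)=(DF-PF)(n)$ with $F(u)=[x/u]$. So $\varphi_N(x)=\sum_ma_m[x/m]$, where the finite sequence $a$ is determined by
\begin{equation}\label{adef}
a[F]=\sum_{n\le N}c_n(DF-PF)(n)\qquad\text{for all }F.
\end{equation}
Taking $F(u)=1/u$ shows that $A(1)=0$, whence $\chi-\varphi_N=E_A$. We set $c_0=0$, $c(x)=c_{[x]}$ and $M(x)=\sum_{n\le x}\mu(n)$. The letter $\eps$ denotes an arbitrarily small positive number, not always the same.

\begin{lemma}\label{lrec}
If $F(u)=0$ for all large $u$, then
\begin{equation}\label{rec}
\mu[F]=c[DF]-c[PF].
\end{equation}
In particular,
\begin{equation}\label{rec2}
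c(x)-(q-1)c(x/2)=M(x)+\sum_{qk(k+1)\le x}c_k.
\end{equation}
Moreover $c_n\ll n^{1+\eps}$.
\end{lemma}
\begin{proof}
The jump of $\varphi_N$ at $m$ is $\sum_{d\mid m}a_d$. As $\varphi_N=\chi$ on $[0,N+1)$, M\"obius inversion gives $a_m=\mu(m)$ for $m\le N$. Taking $N$ large in~\eqref{adef} proves~\eqref{rec}, and the indicator function of $(0,x]$ gives~\eqref{rec2}. If $B\ge1$ and $|c_k|\le Bk^{1+\eps}$ for $k<n$, then~\eqref{rec2} gives
\[
|c_n|\le\tfrac12Bn^{1+\eps}+n+Bn^{1+\eps/2}.
\]
This is at most $Bn^{1+\eps}$ once $n\ge n_0(\eps)$, and the last claim follows by induction.
\end{proof}

We write $F\in\alpha\W(K,t)$ if $F(u)=\alpha u^{-it}w(u/K)$, where $w$ is smooth, supported in $[1/B,B]$, and satisfies $|w^{(j)}|\le B_j$ for $j\ge0$. The constants $B,B_0,B_1,\dots$ are independent of $K$, $t$ and the other large parameters, but may change from one occurrence to the next. A bound stated for all $F\in\W(K,t)$ is meant for every choice of these constants, with an implied constant depending on the choice. Throughout, $\tau=1+|t|$. For $F\in\W(K,t)$ and bounded $\sigma$, integration by parts gives
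\begin{equation}\label{decay}
\widetilde F(\sigma+iv):=\int_0^\infty F(u)u^{\sigma+iv-1}\,du\ll K^\sigma(1+|v-t|)^{-10}.
\end{equation}

We use two standard facts. First, the Riemann hypothesis implies $M(x)\ll x^{1/2+\eps}$ and $\zeta(\sigma+it)^{\pm1}\ll\tau^\eps$ for fixed $\frac12<\sigma<1$ (see~\cite[Chapter~XIV]{Tit}). By Mellin inversion it then implies
\begin{equation}\label{mu}
\mu[F]\ll K^{1/2+\eps}\tau^\eps\qquad(F\in\W(K,t)).
\end{equation}
Second, if the real numbers $\lambda_k$ are at least $\Delta$ apart and $I$ is an interval, then by~\cite{MV}
\begin{equation}\label{mv}
\int_I\Big|\sum_kb_ke^{i\lambda_kt}\Big|^2dt=\big(|I|+O(\Delta^{-1})\big)\sum_k|b_k|^2.
\end{equation}

\begin{lemma}\label{lw}
Let $K$ be large and $\tau\ll K$.
\begin{enumerate}
\item[(i)] $D$ maps $\W(K,t)$ into $(\tau/K)\W(K,t)$.
\item[(ii)] $P$ maps $\W(K^2,t/2)$ into $\W(K,t)$, and $P^{-1}$ maps $\W(K,t)$ into $\W(K^2,t/2)$.
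\item[(iii)] If $1\le|t|\le K^{99/100}$ and $F\in\W(K,t)$, there is a $G\in(K/\tau)\W(K,t)$ with
\[
G(u)-G(u+1)-F(u)\in\tau^{-2}\W(K,t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le r\le1$ and $u\asymp K$, the function $(1+r/u)^{-it}$ has bounded derivatives with respect to $u/K$. Hence translation by $r$ preserves $\W(K,t)$, as does dilation by $2$. Since $F'\in(\tau/K)\W(K,t)$ and $F(u)-F(u+1)=-\int_0^1F'(u+r)\,dr$, we get~(i).

If $x=qu(u+1)$, then $x^{-it/2}=q^{-it/2}u^{-it}(1+1/u)^{-it/2}$. For $u\asymp K$, each of $x/K^2$ and $u/K$ has bounded derivatives with respect to the other. This gives~(ii).

For~(iii), let $\lambda(u)=1-(1+1/u)^{-it}$. For $u\asymp K$ we have $|\lambda(u)|\asymp\tau/K$ and $u^j\lambda^{(j)}(u)\ll\tau/K$. Thus $G_1=F/\lambda$ lies in $(K/\tau)\W(K,t)$. Writing $G_1(u)=u^{-it}w_1(u)$, we find
\[
G_1(u)-G_1(u+1)-F(u)=(u+1)^{-it}\big(w_1(u)-w_1(u+1)\big)\in\tau^{-1}\W(K,t).
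\]
We apply the same construction to this remainder and subtract the result from $G_1$.
\end{proof}

The next lemma is the main step. It says that the trivial bound $c[F]\ll K^{2+\eps}$ cannot be improved by a power throughout a long range of $K$. The identity by which we detect a zero is the one familiar from zero-density estimates. Pintz~\cite{Pin} used a related device to bound the mean of $|M(x)|$ from below.

\begin{lemma}\label{lmain}
Assume the Riemann hypothesis and let $\eta>0$. There is no sequence of values $Z\to\infty$ along which
\begin{equation}\label{hyp}
c[F]\ll\tau^2K^{2-\eta}
\end{equation}
holds uniformly for $Z^{5/8}\le K\le Z$, $|t|\le K$ and $F\in\W(K,t)$.
\end{lemma}
\begin{proof}
Suppose there is such a sequence. We first pass to smaller values of $K$, where the bound improves. Let $F_0\in\W(K,t)$ with $K$ large and $\tau\ll K$, and define $G_j=P^{-1}F_{j-1}$ and $F_j=DG_j$ for $j\ge1$. By Lemma~\ref{lw}, for each fixed $j$,
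\[
G_j\in\tau^{j-1}K^{2-2^j}\W(K^{2^j},t/2^j),\qquad F_j\in\tau^jK^{2-2^{j+1}}\W(K^{2^j},t/2^j).
\]
By~\eqref{rec},
\[
c[F_0]=c[F_J]-\sum_{j=1}^J\mu[G_j].
\]
Here $\mu[G_j]\ll\tau^{j-1}K^{2-2^{j-1}+\eps}\ll K^{1+\eps}$, by~\eqref{mu} and since $j\le2^{j-1}$. Fix $J\ge1$ with $2^J\eta\ge J+3$. If $Z^{5/8}\le K^{2^J}\le Z$, then~\eqref{hyp} gives $c[F_J]\ll\tau^{J+2}K^{2-2^J\eta}\ll K$. The same argument works with $J+2$ in place of $J$. Define $X$ and $T$ by
\[
X=T^{16/5}=Z^{2^{-J}}.
\]
We have proved that
\begin{equation}\label{strong}
c[F]\ll K^{1+\eps}\qquad(F\in\W(K,t),\ \tau\ll K)
\end{equation}
whenever $T^2\le K\le T^{16/5}$ or $T^{1/2}\le K\le T^{4/5}$. By enlarging the constants in the definition of $\W$, we may widen both ranges by any fixed factor.

Fix a smooth $\omega\ge0$, supported in $[\frac12,2]$, with $\sum_K\omega(u/K)=1$ as $K$ runs over the powers of $2$. Apply~\eqref{strong} to $u^{-it}\omega(u/K)$, and use~\eqref{mv} on $[-VK,VK]$ with $V$ a large constant. This gives $\sum_kc_k^2\,\omega(k/K)^2\ll K^{2+\eps}$ for $K$ in the second range. For $k\ll T^{1/2}$ we use $c_k\ll k^{1+\eps}$. Therefore, if $Y$ is any fixed multiple of $T^{4/5}$,
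\begin{equation}\label{ltwo}
\sum_{k\le Y}c_k^2\ll T^{8/5+\eps}.
\end{equation}

Now let $\rho=\frac12+i\gamma$ be a zero with $T\le\gamma\le2T$. Let $g$ be smooth, with $g=1$ on $[0,\frac12]$ and $g=0$ on $[1,\infty)$, and put
\[
h(u)=\sum_{m\ge1}(mu)^{-\rho}g\Big(\frac{mu}X\Big)=\frac{u^{-\rho}}{2\pi i}\int_{(2)}\zeta(\rho+z)\Big(\frac Xu\Big)^z\widetilde g(z)\,dz.
\]
Then $h(u)=0$ for $u\ge X$, and $\mu[h]=g(1/X)=1$. The function $\widetilde g(z)=-z^{-1}\int g'(x)x^z\,dx$ decays faster than any power on vertical lines. Its only pole, at $z=0$, is cancelled by the zero of $\zeta(\rho+z)$. For $u\ge1$ the pole at $z=1-\rho$ contributes $O(T^{-100})$. Moving the line to $\Re z=-1000$, where $\zeta(\rho+z)\ll(T+|z|)^{1000}$, we get
\[
h(u)\ll(Tu/X)^{1000}+T^{-100}\ll T^{-100}\qquad(1\le u\le2T^{21/10}).
\]
Moving it instead to $\Re z=\eps$, we get $h(u)=u^{-\rho}w(u)+O(T^{-100})$ for $u\ge1$, where $u^jw^{(j)}(u)\ll_jT^\eps$. We insert the partition of unity in $\mu[h]=1$. It follows that there are $K$ and $F$ with
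\begin{equation}\label{large}
T^{21/10}\le K\le2T^{16/5},\qquad F\in\W(K,\gamma),\qquad|\mu[F]|\gg K^{1/2}T^{-\eps}.
\end{equation}

We estimate $\mu[F]=c[DF]-c[PF]$ from above. By Lemma~\ref{lw}(i) and~\eqref{strong},
\[
c[DF]\ll T^{1+\eps}\le K^{1/2}T^{-1/20+\eps}.
\]
Next, $PF\in\W(K^{1/2},2\gamma)$ by Lemma~\ref{lw}(ii). Let $G\in K^{1/2}T^{-1}\W(K^{1/2},2\gamma)$ be the function attached to $PF$ by Lemma~\ref{lw}(iii). Put $G^*=G$ if $q=1$, and $G^*(u)=\sum_{j\ge0}G(2^ju)$ if $q=2$. Only $O(\log T)$ terms of this sum are non-zero on $u\ge1$, and in both cases $DG^*(u)=G(u)-G(u+1)$. By Lemma~\ref{lrec},
\[
c[PF]=c[DG^*]+O(K^{1+\eps}T^{-2})=\mu[G^*]+c[PG^*]+O(K^{1/2}T^{-2/5+\eps}).
\]
By~\eqref{mu} we have $\mu[G^*]\ll K^{3/4}T^{-1+\eps}\ll K^{1/2}T^{-1/5+\eps}$. The sum $c[PG^*]$ involves only $k\le Y$, where $Y$ is a fixed multiple of $T^{4/5}$. We apply Mellin inversion on the line $\sigma=0$ to each term $G(2^jqk(k+1))$. By~\eqref{decay} this gives $c[PG^*]\ll K^{1/2}T^{-1+\eps}I(\gamma)$, where
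\[
I(\gamma)=\int_{-\infty}^\infty\frac{|\mathcal C(v)|\,dv}{(1+|v-2\gamma|)^{10}},\qquad\mathcal C(v)=\sum_{k\le Y}c_k\big(k(k+1)\big)^{-iv}.
\]
Comparing these bounds with~\eqref{large}, we see that $I(\gamma)\gg T^{1-\eps}$ for every zero with $T\le\gamma\le2T$.

Counted with multiplicity, there are $\gg T$ such zeros, and $O(\log T)$ of them lie in any unit interval. The numbers $\log k(k+1)$ with $k\le Y$ are $\gg1/T$ apart. So the Cauchy--Schwarz inequality,~\eqref{mv} and~\eqref{ltwo} give
\[
T^{3-\eps}\ll\sum_{T\le\gamma\le2T}I(\gamma)^2\ll\log T\int_{-\infty}^\infty\frac{|\mathcal C(v)|^2\,dv}{(1+|v|/T)^{10}}\ll T^{13/5+\eps}.
\]
This is false for large $T$.
\end{proof}

For the $L^1$ norm we have to obtain a power saving from a hypothesis with no rate. The proof passes through an approximate form of the functional-differential equation studied by Kato and McLeod~\cite{KM}.

\begin{lemma}\label{lone}
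Assume the Riemann hypothesis. If $\sum_nc_nn^{-2}$ converges, then $\sum_{n\le x}c_n\ll x^{5/3}$.
\end{lemma}
\begin{proof}
Since $c_n\ll n^{1+\eps}$, the integral $R(x)=\int_x^\infty c(v)v^{-2}\,dv$ converges. Also
\begin{equation}\label{SR}
S(x):=\int_1^xc(v)\,dv=R(1)-x^2R(x)+2\int_1^xvR(v)\,dv=o(x^2).
\end{equation}
By~\eqref{rec2}, for $x\ge2$,
\begin{equation}\label{rec3}
c(x)-(q-1)c(x/2)=S\big(\sqrt{x/q}\big)+O(x^{1/2+\eps}).
\end{equation}
We divide by $x^2$ and integrate from $x$ to $\infty$. After an integration by parts on the right, this gives
\[
R(x)-\frac{q-1}2R(x/2)=\frac1xS\big(\sqrt{x/q}\big)+\frac1qR\big(\sqrt{x/q}\big)+O(x^{-1/2+\eps}).
\]
Put $r(u)=R(e^u)$. This function is locally Lipschitz, with right derivative $r'(u)=-c(e^u)e^{-u}\ll e^{\eps u}$. Eliminating $S$ by~\eqref{rec3} and taking $x=qe^{2u}$, we obtain
\[
r(u)=q\,(r+r')(2u+\log q)-(q-1)(r+r')(2u)+O(e^{-2u/3}).
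\]
For either value of $q$ this can be written as
\begin{equation}\label{pant}
r(u)=r(2u)+\int r'(2u+v)\,d\nu(v)+O(e^{-2u/3}),
\end{equation}
where $\nu$ is a fixed signed measure on $[0,1]$ of total variation at most $3+2\log2<5$.

Each use of~\eqref{pant} costs a derivative, which we recover by averaging. Fix a large $u_0$ and put $\theta=e^{-u_0/2}$. Let $\mathcal A_jf(u)$ be the mean of $f$ on $[u,u+\theta/j^2]$, so that
\[
\mathcal A_jf'(u)=\frac{j^2}\theta\big(f(u+\theta/j^2)-f(u)\big).
\]
These operators commute with translations and with differentiation. Let $r_j(u)=r(2^ju)$, and for $0\le j\le J$ put
\[
m_j=\sup_{u\ge u_0}|\mathcal A_{j+1}\cdots\mathcal A_Jr_j(u)|.
\]
By~\eqref{pant},
\[
r_{j-1}(u)=r_j(u)+2^{-j}\int r_j'(u+2^{-j}v)\,d\nu(v)+O(e^{-2^ju/3}),
\]
and applying $\mathcal A_j\cdots\mathcal A_J$ gives
\[
m_{j-1}\le\Big(1+\frac{10j^2}{2^j\theta}\Big)m_j+O(e^{-2^ju_0/3}).
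\]
Each factor in parentheses is at most $13/\theta$, and their infinite product converges. Also $m_J\to0$ as $J\to\infty$, because $r(u)\to0$. Since $2^j/3\ge(j-1)/2+j/3$, we deduce that
\[
\limsup_{J\to\infty}|\mathcal A_1\cdots\mathcal A_Jr(u_0)|\ll\sum_{j\ge1}(13/\theta)^{j-1}e^{-2^ju_0/3}\ll e^{-u_0/3}.
\]
The number $\mathcal A_1\cdots\mathcal A_Jr(u_0)$ is a weighted mean of $r$ on $[u_0,u_0+2\theta]$, so it differs from $r(u_0)$ by $O(\theta e^{\eps u_0})$. Hence $R(x)\ll x^{-1/3}$. The lemma follows from~\eqref{SR}, as $\sum_{n\le x}c_n=S([x]+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tv}]
Write $E=\chi-\varphi_N=E_A$, and recall that $E$ vanishes on $(0,N]$. If $\zeta$ has a zero $\rho$ with real part $\beta>\frac12$, then~\eqref{mel} and the Cauchy--Schwarz inequality give
\[
\frac1{|\rho|}=\Big|\int_N^\infty E(x)x^{-\rho-1}\,dx\Big|\ll\|E\|_2N^{1/2-\beta},
\]
and the first assertion follows. So we may assume the Riemann hypothesis. The first assertion is then a consequence of the second.

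Let $1<p\le2$ and suppose that $\|E\|_p\le N^{1-1/p}$ for infinitely many $N$. On the line $\Re s=1/p+\eps$, the left side of~\eqref{mel} is $O(\|E\|_p)$ by H\"older's inequality. Dividing by $\zeta(s)$, we get $A(s)\ll|s|^2N^{1-1/p}$ on that line. Now let
\[
N^{9/16}\le K\le N^{9/10},\qquad|t|\le K,\qquad F\in\W(K,t),
\]
and put $G=P^{-1}F\in\W(K^2,t/2)$. For large $N$ we have $DG(n)=0$ when $n\le N$, and $F(n)=0$ when $n>N$. Hence, by~\eqref{adef} and~\eqref{decay},
\[
c[F]=-a[G]=-\frac1{2\pi i}\int_{(1/p+\eps)}A(s)\widetilde G(s)\,ds\ll\tau^2K^{2/p+2\eps}N^{1-1/p}.
\]
Since $N\le K^{16/9}$, this gives~\eqref{hyp} with $Z=N^{9/10}$ and $\eta=\frac19(1-\frac1p)$, contrary to Lemma~\ref{lmain}. This proves the second assertion for $p\le2$. For $p>2$ it follows from H\"older's inequality $\|E\|_2\le N^{1/p-1/2}\|E\|_p$.

Finally, suppose that $\|\varphi_N\|_1$ is bounded. If a finite sequence satisfies $\sum b_m/m=0$, then letting $s\to1$ in its Mellin transform $\zeta(s)s^{-1}\sum b_mm^{-s}$ gives
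\[
\int_0^\infty\sum_mb_m\Big[\frac xm\Big]\frac{dx}{x^2}=-\sum_mb_m\frac{\log m}m.
\]
In particular,
\begin{align*}
\int_0^\infty f_n(x)\frac{dx}{x^2}&=\frac{(n+1)\log(n+1)-n\log n+2\log q}{qn(n+1)}\\
&=\frac{\log(eq^2n)}{qn^2}+O\Big(\frac{\log2n}{n^3}\Big).
\end{align*}
Since $c_n\ll n^{1+\eps}$, the series $\sum c_nn^{-2}\log(eq^2n)$ has bounded partial sums. By Dirichlet's test, $\sum c_nn^{-2}$ converges. Lemma~\ref{lone} and partial summation then give $c[F]\ll\tau K^{5/3}$ for all large $K$ and all $F\in\W(K,t)$. This again contradicts Lemma~\ref{lmain}.
\end{proof}

\end{document}
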